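\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\def\sumx{\sideset{}{^\star}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Second Moment of $L(1/2,\mathrm{As}(f)\times\phi)$]{The Second Moment of $L(1/2,\mathrm{As}(f)\times\phi)$ by Counting Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run over the Hilbert cuspidal eigenforms of weight $(k,k)$ for a real quadratic field of narrow class number one, and fix a Hecke--Maass cusp form $\phi$ for $\SL_2(\BZ)$. We give a short proof of the theorem of Li and Qi that the second moment of $L(1/2,\As(f)\times\phi)$ is $O(k^{7/2+\ve})$. Their large sieve inequality is obtained, in a slightly sharper form, from Parseval's identity and an elementary count of lattice points. No trace formula, Bessel function or average over the weight is involved.
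\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a real quadratic field $\F$ of narrow class number one, with ring of integers $\SO$, and write $\SO^+$ for the totally positive elements of $\SO$. For even $k\geqslant 2$, let $S_k$ be the space of cusp forms of weight $(k,k)$ for $\SL_2(\SO)$, and let $H_k$ be an orthonormal basis of Hecke eigenforms. A form $f\in H_k$ has normalized Hecke eigenvalues $\lambda_f(\mu)$, $\mu\in\SO^+$, and a harmonic weight $\omega_f$, defined in \eqref{eq: omega}.

The eigenvalues at the rational integers give rise to the $L$-function
\begin{equation}\label{eq: Asai}
L(s,\As(f))=\zeta(2s)\sum_{n=1}^{\infty}\lambda_f(n)n^{-s}
\end{equation}
of Asai \cite{Asai}. By the work of Ramakrishnan \cite{Ram} and Krishnamurthy \cite{Kri}, it belongs to an automorphic representation $\As(f)$ of $\GL_4$ over $\BQ$. Luo \cite{Luo} bounded the second moment of its central value by $O(k^{2+\ve})$. His tool was a large sieve inequality for $H_k$, which on the multiples of a given $\nu\in\SO^+$ reads
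\begin{equation}\label{eq: Luo}
\sum_{f\in H_k}\omega_f\bigg|\sum_{n\leqslant Y}a_n\lambda_f(\nu n)\bigg|^2\ll_\ve \big(k^2+Y^2N(\nu)\big)(kYN(\nu))^{\ve}\sum_{n\leqslant Y}|a_n|^2 .
\end{equation}

For the convolution of $\As(f)$ with a fixed form on $\GL_2$, the relevant length is $Y=k^{2+\ve}$, and there \eqref{eq: Luo} gives no more than the convexity bound $O(k^{4+\ve})$ for the second moment. Li and Qi \cite[Theorem 1.2]{LQ} recently showed that for $Y>k$ the factor in front of $\sum|a_n|^2$ may be lowered to
\begin{equation}\label{eq: LQ}
\max\big\{\sqrt{kY},\,Y/\sqrt{k}\big\}\,(YN(\nu))^{1+\ve},
\end{equation}
and thereby saved a factor $\sqrt{k}$ in the moment.

\subsection{Main Results}

Fix a Hecke--Maass cusp form $\phi$ for $\SL_2(\BZ)$. Our purpose is to give a short proof of the following theorem, which is \cite[Theorem 1.1]{LQ}.

\begin{theorem}[Li--Qi]\label{thm: moment}
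For every $\ve>0$,
\begin{equation*}
\sumx_{f\in H_k}|L(1/2,\As(f)\times\phi)|^2\ll_{\ve,\phi}k^{7/2+\ve},
\end{equation*}
the sum being over those $f$ for which $\As(f)$ is cuspidal.
\end{theorem}

As in \cite{LQ}, it will be deduced from a large sieve inequality.

\begin{theorem}\label{thm: sieve}
Let $k\geqslant2$ be even, $Y\geqslant1$ and $\nu\in\SO^+$. Put $Z=Y\sqrt{N(\nu)}$. For all complex numbers $a_n$,
\begin{equation}\label{eq: sieve}
\sum_{f\in H_k}\omega_f\bigg|\sum_{n\leqslant Y}a_n\lambda_f(\nu n)\bigg|^2\ll\bigg(k^2+\sqrt{k}\,Z^{3/2}+\frac{Z^2}{\sqrt{k}}\bigg)\log(2Z)\sum_{n\leqslant Y}|a_n|^2 .
\end{equation}
\end{theorem}

If $Y>k$, then $k^2\leqslant\sqrt{k}\,Z^{3/2}\leqslant\sqrt{kY}\cdot YN(\nu)$, so \eqref{eq: sieve} contains the bound \eqref{eq: LQ}.

\begin{remark}
Li and Qi reach \eqref{eq: LQ} by positivity from an average over the weights $K<k\leqslant K+H$ \cite[Theorem 1.3]{LQ}. We work with one weight throughout, and neither use nor reprove that averaged inequality.
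\end{remark}

\subsection{Remarks on the Proofs}

The proof in \cite{LQ} starts from the Petersson formula. The resulting products of Bessel functions are treated in three ranges by Macdonald's integral, Olver's asymptotics and stationary phase, and the Kloosterman sums by Weil's bound and a variant of Gallagher's hybrid large sieve.

We follow instead the method of Duke's large sieve for forms of weight one \cite[\S2]{Duke}, which rests on a technique that he attributes to Iwaniec. By duality it is enough to bound the mean square of the Fourier coefficients of one arbitrary cusp form. By Parseval's identity this is controlled by the mass of the form in a region of the upper half-plane, and one counts how often the region covers a fundamental domain.

What we add is the choice of the region in $\BH^2$ and the count for it. In weight $k$, the mass of the $\mu$-th Fourier term lies at heights $y_j$ proportional to $k/\mu_j$, up to a factor $1+O(1/\sqrt{k})$. Along a ray $\mu=\nu n$, the ratio $y_1/y_2$ is therefore constant to the same precision, and we may integrate over a thin wedge. The width $1/\sqrt{k}$ of the wedge is the source of the saving over \eqref{eq: Luo}.

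The deduction of Theorem \ref{thm: moment} is also shorter. In \cite{LQ} the whole Dirichlet series of $L(s,\As(f)\times\phi)$ is computed from an identity of Garrett. With the familiar factorization of an integer into square-free and square-full parts, we need exact coefficients only at primes, and Theorem \ref{thm: sieve} only for $\nu=1$.

\subsection*{Notation}
All implied constants may depend on $\F$. They depend on $\ve$ and $\phi$ where these occur, and on nothing else unless indicated. We take $0<\ve<1/2$, and write $e(x)=\exp(2\pi i x)$ and
\[
\kappa=k-1 .
\]

\section{Preliminaries}

\subsection{Basic Definitions}

The two real images of $\mu\in\F$ are denoted by $\mu_1,\mu_2$, so that $N(\mu)=\mu_1\mu_2$. They make $\SO$ a lattice in $\BR^2$ of covolume $\sqrt{d_\F}$, where $d_\F$ is the discriminant. Fix a half-open fundamental parallelogram $P$ for it. The dual lattice is $\delta^{-1}\SO$, where $\delta\in\SO^+$ generates the different. By a \emph{box} we mean a rectangle with sides parallel to the axes. We need two classical facts.

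\begin{lem}\label{lem: basic}
{\rm(1)} A box of area $A$ contains at most $1+A$ points of $\SO$.

{\rm(2)} There is $y_0>0$, depending only on $\F$, such that every orbit of $\SL_2(\SO)$ in $\BH^2$ meets $P+i[y_0,\infty)^2$.
\end{lem}

\begin{proof}
(1) Cut the box into $\lfloor A\rfloor+1$ boxes of area less than $1$. Each holds at most one point of $\SO$, because $|N(\mu)|\geqslant1$ for non-zero $\mu\in\SO$.

(2) Let $z=x+iy\in\BH^2$. If $\gamma\in\SL_2(\SO)$ has bottom row $(c,d)$, then
\begin{equation}\label{eq: Im}
\mathrm{Im}(\gamma z)_j=y_j/|c_jz_j+d_j|^2\qquad(j=1,2).
\end{equation}
The vectors $((c_jz_j+d_j)/\sqrt{y_j})_{j=1,2}$ with $(c,d)\in\SO^2$ form a lattice of covolume $d_\F$ in $\BC^2$. Minkowski's theorem gives $(c,d)\neq(0,0)$ with $\prod_j|c_jz_j+d_j|^2/y_j\ll1$. Removing the greatest common divisor of $c$ and $d$ does not increase this product, so $\mathrm{Im}(\gamma z)_1\,\mathrm{Im}(\gamma z)_2\gg1$ for some $\gamma$. A further map $z\mapsto\epsilon^2z+b$, with $\epsilon$ a unit and $b\in\SO$, makes the two imaginary parts comparable and puts the real part in $P$.
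\end{proof}

\subsection{Parseval's Identity for Hilbert Cusp Forms}

For $g\in S_k$ put
\[
\|g\|^2=\int_{\SL_2(\SO)\backslash\BH^2}|g(z)|^2(y_1y_2)^{k-2}\,\nd x\,\nd y,
\]
and normalize the Fourier coefficients $\rho_g(\mu)$ by
\[
g(z)=\frac1{\Gamma(\kappa)}\sum_{\mu\in\SO^+}\rho_g(\mu)\prod_{j=1}^2\Big(\frac{4\pi\mu_j}{\delta_j}\Big)^{\kappa/2}e\Big(\frac{\mu_jz_j}{\delta_j}\Big).
\]
For $f\in H_k$ the Hecke eigenvalues, and the harmonic weight as normalized in \cite[\S2.2]{LQ}, are then given by
\begin{equation}\label{eq: omega}
\rho_f(\mu)=\rho_f(1)\lambda_f(\mu),\qquad\omega_f=\kappa^2d_\F^2\,|\rho_f(1)|^2 .
\end{equation}

Let $w(t)=t^{\kappa}e^{-t}/\Gamma(\kappa)$. To a measurable set $B\subset\BR_+^2$ we attach the weight
\[
W_B(\mu)=\iint_B w\Big(\frac{4\pi\mu_1y_1}{\delta_1}\Big)w\Big(\frac{4\pi\mu_2y_2}{\delta_2}\Big)\frac{\nd y_1\,\nd y_2}{y_1y_2}
\]
and the $\SL_2(\SO)$-invariant counting function
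\[
M_B(z)=\#\big\{\gamma\in\SL_2(\SO)/\{\pm1\}:\gamma z\in P+iB\big\}.
\]

\begin{lem}\label{lem: Parseval}
For every $g\in S_k$,
\begin{equation*}
\sqrt{d_\F}\sum_{\mu\in\SO^+}|\rho_g(\mu)|^2W_B(\mu)=\int_{\SL_2(\SO)\backslash\BH^2}M_B(z)|g(z)|^2(y_1y_2)^{k-2}\,\nd x\,\nd y .
\end{equation*}
\end{lem}

\begin{proof}
Both sides equal the mass of $P+iB$ for the invariant measure $|g(z)|^2(y_1y_2)^{k-2}\nd x\,\nd y$: the left by Parseval's identity in $x$, the right by unfolding.
\end{proof}

The probability measure $w(t)\,\nd t/t$ on $\BR_+$ satisfies
\begin{equation}\label{eq: w}
\int_T^\infty w(t)\frac{\nd t}{t}\leqslant\min\Big\{1,\frac{k^2}{T^2}\Big\},\qquad\int_\kappa^{\kappa+\sqrt\kappa}w(t)\frac{\nd t}{t}\gg1 .
\end{equation}
The first bound holds because its second moment is $\kappa(\kappa+1)\leqslant k^2$. For the second, $w(\kappa)\gg\sqrt\kappa$ by Stirling's formula, while $w(\kappa+h)/w(\kappa)=(1+h/\kappa)^\kappa e^{-h}\geqslant e^{-h^2/(2\kappa)}$ for $h\geqslant0$.

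\subsection{The Harmonic Weights}\label{sec: weights}

The Ramanujan conjecture is known for $f\in H_k$ \cite[Theorem 1]{Blasius}: at every prime of $\F$, the two Satake parameters of $f$ have modulus $1$. In particular $\lambda_f(\mu)\ll N(\mu)^{\ve}$. This plays no part in Theorem \ref{thm: sieve}. The next bound is well known, and we include the short proof.

\begin{lem}\label{lem: omega}
For $f\in H_k$ we have $\omega_f\gg k^{-\ve}$.
\end{lem}

\begin{proof}
Take $B=[y_0,\infty)^2$, so that $M_B\geqslant1$ by Lemma \ref{lem: basic}\,(2). Lemma \ref{lem: Parseval} and the first bound in \eqref{eq: w} give
\[
1=\|f\|^2\ll|\rho_f(1)|^2\sum_{\mu\in\SO^+}\prod_{j=1}^2\mu_j^{\ve/2}\min\Big\{1,\frac{k^2}{\mu_j^2}\Big\}\ll k^{2+\ve}|\rho_f(1)|^2,
\]
since each unit box contains at most two $\mu$. Now use \eqref{eq: omega}.
\end{proof}

\section{Counting Lattice Points}

The following lemma bounds the number of points of an orbit that lie above a thin wedge.

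\begin{lem}\label{lem: count}
Let $X\geqslant1$ and $0<\Delta\leqslant1$, and let $\eta_1,\eta_2>0$ satisfy $\eta_1\eta_2=1$. Put
\begin{equation}\label{eq: wedge}
B=\Big\{y\in\BR_+^2:\ \eta_1y_1,\,\eta_2y_2\geqslant\frac1X,\ \ \Big|\log\frac{\eta_1y_1}{\eta_2y_2}\Big|\leqslant\Delta\Big\}.
\end{equation}
Then, uniformly in $z\in\BH^2$ and in $\eta_1,\eta_2$,
\[
M_B(z)\ll\big(X^{3/2}+\Delta X^2\big)\log(2X).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem: basic}\,(2) we may assume that $y_1,y_2\geqslant y_0$. Put $s_j=\sqrt{\eta_jy_j}$ and $S=s_1s_2=\sqrt{y_1y_2}$, so that $S\gg1$.

Matrices with the same bottom row differ by a translation on the left. Hence a matrix $\gamma$ with $\gamma z\in P+iB$ is determined by its bottom row $(c,d)$. Write
\[
u_j=\frac{c_jx_j+d_j}{s_j},\qquad v_j=\frac{c_jy_j}{s_j},\qquad r_j=u_j^2+v_j^2 .
\]
By \eqref{eq: Im}, $\eta_j\mathrm{Im}(\gamma z)_j=1/r_j$, and therefore
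\begin{equation}\label{eq: r}
r_1,r_2\leqslant X,\qquad|\log(r_1/r_2)|\leqslant\Delta,\qquad|r_1-r_2|\leqslant\Delta X,
\end{equation}
the last inequality being a consequence of the others.

If $c=0$, then $d$ is a unit and $r_1/r_2=d_1^4s_2^2/s_1^2$. Thus $\log|d_1|$ lies in an interval of length at most $1/2$, which leaves $O(1)$ units.

Since $|v_j|\leqslant\sqrt X$, the element $c$ lies in a box of area $4X/S$. This box contains $0$, so by Lemma \ref{lem: basic}\,(1) there are at most $4X/S$ choices of $c\neq0$. Fix one; this fixes $v_1$ and $v_2$. We sort the possible $d$ by the pair of rational integers $m_j=\lfloor u_j\rfloor$. A given pair confines $d$ to a box with sides $s_1,s_2$, and so arises from at most $1+S\ll S$ values of $d$.

It remains to count the pairs. By \eqref{eq: r} we have $|m_j|\leqslant2\sqrt X$ and $|m_j^2-u_j^2|\leqslant3\sqrt X$, whence
\[
\big|(m_1-m_2)(m_1+m_2)+v_1^2-v_2^2\big|\leqslant L,\qquad L=\Delta X+6\sqrt X .
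\]
There are $O(\sqrt X)$ pairs with $m_1=m_2$. If $m_1-m_2=h\neq0$, then $m_1+m_2$ takes at most $1+2L/|h|$ values. Summing over $0<|h|\leqslant4\sqrt X$, we find $O(L\log(2X))$ pairs in all. Consequently
\[
M_B(z)\ll1+\frac XS\cdot S\cdot L\log(2X)\ll\big(X^{3/2}+\Delta X^2\big)\log(2X).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm: sieve}}

Denote by $C=\big(k^2+\sqrt k\,Z^{3/2}+Z^2/\sqrt k\big)\log(2Z)$ the factor in \eqref{eq: sieve}.

\subsection{Fourier Coefficients along a Ray}

We first show that every $g\in S_k$ satisfies
\begin{equation}\label{eq: ray}
k^2\sum_{n\leqslant Y}|\rho_g(\nu n)|^2\ll C\,\|g\|^2 .
\end{equation}
Put $\xi_j=4\pi\nu_j/\delta_j$, and let $B$ be the wedge \eqref{eq: wedge} with
\[
\eta_j=\frac{\xi_j}{\sqrt{\xi_1\xi_2}},\qquad X=1+\frac{Y\sqrt{\xi_1\xi_2}}{\kappa}\ll1+\frac Zk,\qquad\Delta=\frac1{\sqrt\kappa}.
\]
Let $n\leqslant Y$. If both $t_j=n\xi_jy_j$ lie in $[\kappa,\kappa+\sqrt\kappa]$, then $y\in B$, because
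\[
\eta_jy_j=\frac{t_j}{n\sqrt{\xi_1\xi_2}}\geqslant\frac1X,\qquad\Big|\log\frac{\eta_1y_1}{\eta_2y_2}\Big|=\Big|\log\frac{t_1}{t_2}\Big|\leqslant\Delta .
\]
So $W_B(\nu n)\gg1$ by the second bound in \eqref{eq: w}. On dropping all other $\mu$ in Lemma \ref{lem: Parseval} and applying Lemma \ref{lem: count}, we get
\[
\sum_{n\leqslant Y}|\rho_g(\nu n)|^2\ll\Big(X^{3/2}+\frac{X^2}{\sqrt k}\Big)\log(2X)\,\|g\|^2,
\]
which gives \eqref{eq: ray}.

\subsection{Duality}

Put $\beta_f=\sum_{n\leqslant Y}a_n\rho_f(\nu n)$ and $g=\sum_{f\in H_k}\overline{\beta_f}\,f$. By orthonormality, Cauchy's inequality and \eqref{eq: ray},
\[
\|g\|^2=\sum_{f\in H_k}|\beta_f|^2=\sum_{n\leqslant Y}a_n\rho_g(\nu n)\ll\frac{\sqrt C}{k}\,\|g\|\bigg(\sum_{n\leqslant Y}|a_n|^2\bigg)^{1/2}.
\]
Hence $k^2\sum_f|\beta_f|^2\ll C\sum_n|a_n|^2$. By \eqref{eq: omega}, the left side of \eqref{eq: sieve} equals $\kappa^2d_\F^2\sum_f|\beta_f|^2$, and Theorem \ref{thm: sieve} follows. \qed

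\section{Proof of Theorem \ref{thm: moment}}

\subsection{Convoluted Asai $L$-functions}

We first state the standard facts that we use. The form $\phi$ has Laplace eigenvalue $1/4+t_\phi^2$ with $t_\phi$ real, and real Hecke eigenvalues $\lambda_\phi(n)$. Write $\lambda_\phi(p)=\alpha_p+\alpha_p^{-1}$ with $|\alpha_p|\geqslant1$, so that $|\alpha_p|\leqslant1+|\lambda_\phi(p)|$. The trivial bound $|\lambda_\phi(p)|\leqslant p^{1/2}+p^{-1/2}$ and the Rankin--Selberg bound (see \cite[Chapter 8]{Iwaniec}) give
\begin{equation}\label{eq: phi}
|\alpha_p|\leqslant\sqrt p,\qquad\sum_{m=1}^\infty\frac{\lambda_\phi(m)^2}{m^{1+2\ve}}<\infty .
\end{equation}

By \cite{Asai}, the series \eqref{eq: Asai} is an Euler product with factors $\prod_{l=1}^4(1-\alpha_{f,l}(p)p^{-s})^{-1}$. If $a^{\pm1}$ (and $b^{\pm1}$) are the Satake parameters of $f$ at the primes above $p$, then the $\alpha_{f,l}(p)$ are
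\[
\{ab,\,ab^{-1},\,a^{-1}b,\,a^{-1}b^{-1}\},\qquad\{a,\,a^{-1},\,1,\,-1\},\qquad\{a^2,\,a^{-2},\,1,\,0\}
\]
for $p$ split, inert and ramified respectively. All that matters here is that their sum is $\lambda_f(p)$, as is visible from \eqref{eq: Asai}, and that $|\alpha_{f,l}(p)|\leqslant1$, by \S\ref{sec: weights}. For $\mathrm{Re}(s)$ large, the convolution is
\begin{equation}\label{eq: Euler}
L(s,\As(f)\times\phi)=\prod_p\prod_{l=1}^4\prod_{\pm}\Big(1-\frac{\alpha_{f,l}(p)\alpha_p^{\pm1}}{p^{s}}\Big)^{-1}=\sum_{n=1}^\infty\frac{A_f(n)}{n^s}.
\end{equation}

Suppose that $\As(f)$ is cuspidal, and put
\[
G_k(s)=d_\F^{\,s}(2\pi)^{-4s}\prod_\pm\Gamma(s+\kappa\pm it_\phi)\Gamma(s\pm it_\phi).
\]
Then $\Lambda_f(s)=G_k(s)L(s,\As(f)\times\phi)$ is entire and bounded in vertical strips, and
\begin{equation}\label{eq: FE}
\Lambda_f(s)=\epsilon_f\Lambda_f(1-s),\qquad\epsilon_f=\pm1 .
\end{equation}
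This is due to Ramakrishnan \cite{Ram} (see also \cite{Kri}), and is the same input as is quoted in \cite[\S9.2]{LQ}. The value of $\epsilon_f$ is immaterial.

\begin{lem}\label{lem: coefficients}
For square-free $m$ we have $A_f(m)=\lambda_f(m)\lambda_\phi(m)$. Moreover, there are numbers $A^*(n)$, depending only on $\phi$, such that
\[
|A_f(n)|\leqslant A^*(n)\leqslant\tau_8(n)\sqrt n,\qquad\sum_{q\ \text{\rm square-full}}\frac{A^*(q)}{q^{1/2+\ve}}<\infty,
\]
where $\tau_8(n)$ is the $n$-th coefficient of $\zeta(s)^8$.
\end{lem}

\begin{proof}
By \eqref{eq: Euler}, $A_f$ is multiplicative, $A_f(p)=\lambda_f(p)\lambda_\phi(p)$, and $|A_f(p^j)|\leqslant\tau_8(p^j)|\alpha_p|^j$. Let $A^*$ be multiplicative with $A^*(p^j)=\tau_8(p^j)|\alpha_p|^j$. By \eqref{eq: phi}, $A^*(n)\leqslant\tau_8(n)\sqrt n$ and $|\alpha_p|p^{-1/2-\ve}\leqslant2^{-\ve}$. Thus the sum over $q$ is
\[
\prod_p\bigg(1+\sum_{j\geqslant2}\binom{j+7}{7}\Big(\frac{|\alpha_p|}{p^{1/2+\ve}}\Big)^j\bigg)=\prod_p\bigg(1+O\Big(\frac{1+\lambda_\phi(p)^2}{p^{1+2\ve}}\Big)\bigg),
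\]
which converges by \eqref{eq: phi}.
\end{proof}

\subsection{Set-up}

Integrate $\Lambda_f(1/2+u)e^{u^2}/u$ over $\mathrm{Re}(u)=3$, move the line to $\mathrm{Re}(u)=-3$, and apply \eqref{eq: FE}. As in \cite[Theorem 5.3]{IK}, this gives
\begin{equation}\label{eq: AFE}
L(1/2,\As(f)\times\phi)=(1+\epsilon_f)\sum_{n=1}^\infty\frac{A_f(n)}{\sqrt n}V(n),
\end{equation}
where
\[
V(n)=\frac1{2\pi i}\int_{(\sigma)}\frac{G_k(1/2+u)}{G_k(1/2)}\,n^{-u}e^{u^2}\frac{\nd u}{u}
\]
for any $\sigma>0$. The function $V$ is the same for all $f\in H_k$. By the inequality $|\Gamma(s)|\leqslant\Gamma(\mathrm{Re}(s))$ and Stirling's formula, the quotient in the integrand is $O_\sigma(k^{2\sigma})$, so
\begin{equation}\label{eq: V}
V(n)\ll_\sigma(k^2/n)^{\sigma}\qquad(\sigma>0).
\end{equation}

Let $Y=k^{2+\ve}$. With $\sigma=2+4/\ve$, \eqref{eq: V} gives $V(n)\ll n^{-2}$ for $n>Y$. By Lemma \ref{lem: coefficients}, these $n$ contribute $O(1)$ to \eqref{eq: AFE}. Each $n\leqslant Y$ is uniquely a product $qm$ with $q$ square-full (possibly $1$), $m$ square-free and $(q,m)=1$. Using Lemma \ref{lem: coefficients} again, we obtain
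\begin{equation}\label{eq: split}
L(1/2,\As(f)\times\phi)\ll1+\sum_{q\ \text{square-full}}\frac{A^*(q)}{\sqrt q}\bigg|\sum_{m\leqslant Y}a_m(q)\lambda_f(m)\bigg| .
\end{equation}
Here $a_m(q)=\lambda_\phi(m)V(qm)/\sqrt m$ if $m\leqslant Y/q$ is square-free and prime to $q$, and $a_m(q)=0$ otherwise. These coefficients do not depend on $f$. By \eqref{eq: phi} and \eqref{eq: V} with $\sigma=\ve$,
\begin{equation}\label{eq: norm}
\sum_{m\leqslant Y}|a_m(q)|^2\ll k^{4\ve}q^{-2\ve}.
\end{equation}

\subsection{Application of Theorem \ref{thm: sieve}}

Take $\nu=1$ in Theorem \ref{thm: sieve}. For a sum of length one it gives $\sum_f\omega_f\ll k^2$. For the length $Y=k^{2+\ve}$, together with \eqref{eq: norm}, it gives
\[
\sum_{f\in H_k}\omega_f\bigg|\sum_{m\leqslant Y}a_m(q)\lambda_f(m)\bigg|^2\ll k^{7/2+8\ve}q^{-2\ve}.
\]
Therefore, by \eqref{eq: split}, Minkowski's inequality and Lemma \ref{lem: coefficients},
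\begin{align*}
\bigg(\,\sumx_{f\in H_k}\omega_f|L(1/2,\As(f)\times\phi)|^2\bigg)^{1/2}&\ll k+k^{7/4+4\ve}\sum_{q\ \text{square-full}}\frac{A^*(q)}{q^{1/2+\ve}}\\
&\ll k^{7/4+4\ve}.
\end{align*}
We square and remove the weights $\omega_f$ by Lemma \ref{lem: omega}. The second moment is thus $O(k^{7/2+9\ve})$, and since $\ve$ is arbitrary, Theorem \ref{thm: moment} is proved. \qed

\begin{thebibliography}{Ram}

\bibitem[Asa]{Asai}
T.~Asai, \emph{On certain Dirichlet series associated with Hilbert modular forms and Rankin's method}, Math. Ann. \textbf{226} (1977), 81--94.

\bibitem[Bla]{Blasius}
D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative Geometry and Number Theory, Aspects Math. E37, Vieweg, Wiesbaden, 2006, 35--56.

\bibitem[Duk]{Duke}
W.~Duke, \emph{The dimension of the space of cusp forms of weight one}, Internat. Math. Res. Notices (1995), no.~2, 99--109; arXiv:math/9411212.

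\bibitem[Iwa]{Iwaniec}
H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., Providence, RI, 2002.

\bibitem[IK]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[Kri]{Kri}
M.~Krishnamurthy, \emph{The Asai transfer to $\GL_4$ via the Langlands--Shahidi method}, Int. Math. Res. Not. (2003), no.~41, 2221--2254.

\bibitem[LQ]{LQ}
C.~Li and Z.~Qi, \emph{On the second moment of $L(1/2,\As(f)\times\phi)$}, arXiv:2607.13484 (2026).

\bibitem[Luo]{Luo}
W.~Luo, \emph{Moments of the central $L$-values of the Asai lifts}, Canad. Math. Bull. \textbf{67} (2024).

\bibitem[Ram]{Ram}
D.~Ramakrishnan, \emph{Modularity of solvable Artin representations of $\mathrm{GO}(4)$-type}, Int. Math. Res. Not. (2002), no.~1, 1--54.

\end{thebibliography}

\end{document}
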